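\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\mocolim}{mocolim}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cx}{Conv}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oZ}{\overline{\mathcal{Z}}}
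\newcommand{\oC}{\overline{\mathcal{C}}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bF}{\mathbb{F}}
\setlist[enumerate,1]{label={(\roman*)}}

\title{All good metric completions of discrete cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine Neeman's completion of a discrete cluster category of type $A$ with respect to an arbitrary good metric. If there are finitely many accumulation points, the metrics whose balls are closed under summands yield exactly the thick subcategories of the Paquette--Y{\i}ld{\i}r{\i}m category. Without this closure there are further completions, which are not idempotent complete. They are cut out of thick subcategories by binary linear codes, and we decide which codes occur. If infinitely many accumulation points are allowed, the objects of a completion are finite sums of modules attached to ladders of chords, and we characterise when all completions are Hom-finite.
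\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A good metric $\cM=\{B_t\}_{t\geq0}$ on a triangulated category is a shrinking family of extension closed subcategories, called balls. Neeman \cite{Nee18,Nee20} attaches to it a new triangulated category, the completion $\fS_\cM$, whose objects are certain colimits of Cauchy sequences. It is natural to ask for all completions of a given category. For several derived categories of hereditary type this has been done by Matou\v{s}ek \cite{Mat24,Mat25,Mat26}; in infinite representation type he assumes that the metric is \emph{additive}, that is, that its balls are closed under direct summands.

We answer the question for the discrete cluster categories $\cC(\cZ)$ of Igusa and Todorov \cite{IT15}. Here $\cZ$ is an infinite discrete set of marked points on a circle, and the indecomposable objects are the arcs joining them. For $\cZ$ with finitely many accumulation points, Cummings and Gratz \cite[Theorem~6.22]{CG24} computed the completions at the metrics given by coaisles of t-structures, and found that they consist of arcs which may end at accumulation points. One of these completions, denoted $\oC$, contains all such arcs. Matou\v{s}ek \cite[Theorem~5.14]{Mat26} proved that $\oC$ is triangle equivalent to the category of Paquette and Y{\i}ld{\i}r{\i}m \cite{PY21}. He also compared completions at constant metrics with Verdier quotients. A combinatorial description for additive metrics, still with finitely many accumulation points, was announced in \cite[Remark~6.23]{CG24}; we are not aware that a statement or proof has appeared.

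We assume neither that the metric comes from a t-structure, nor that it is additive, nor that the number of accumulation points is finite. Our first result measures the effect of additivity in any triangulated category. Write $\cM^\natural=\{\add B_t\}_{t\geq0}$.

\begin{theorem}[Theorem~\ref{T:obstruction}]
Let $\cM$ be a good metric on an essentially small triangulated category. There is an explicit invariant $o(F)$ of the objects $F\in\fS_{\cM^\natural}$, with values in a $\lim^1$ group formed from the balls, such that $\fS_\cM$ is the dense triangulated subcategory $\{F\in\fS_{\cM^\natural}\mid o(F)=0\}$.
\end{theorem}

Now let $\cZ$ have accumulation points $a_1,\dots,a_N$. An accumulation point is \emph{accessible} if, for every $t$, it is the limit of an anticlockwise sequence of marked points all of whose connecting arcs lie in $\add B_t$. Marked points count as accessible. For $F\in\oC$ let $\pi(F)\in\bF_2^N$ record, for each $i$, the parity of the number of indecomposable summands of $F$ that end at $a_i$. For $\cS\subseteq\oC$ put ${}^\perp\cS=\{F\in\oC\mid\Hom(F,\cS)=0\}$.

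\begin{theorem}[Theorem~\ref{T:classification}]\label{T:intro-finite}
Let $\cZ$ have $N<\infty$ accumulation points. The completions of $\cC(\cZ)$ with respect to good metrics are exactly the triangulated subcategories
\[
 \{F\in\cS\mid\pi(F)\in W\}\subseteq\oC,
\]
where $\cS$ is a thick subcategory of $\oC$ and $W\subseteq\bF_2^N$ is a subspace containing $\pi({}^\perp\cS)$. For a given metric, the indecomposable objects of $\cS$ are the arcs that have accessible endpoints and, for some $t$, cross no arc in $\add B_t$. The additive good metrics yield exactly the thick subcategories of $\oC$.
\end{theorem}

Thus additivity changes the answer. Already for $N=1$ there is a completion that is not idempotent complete, and for $\cS=\oC$ every binary linear code of length $N$ gives a different completion.

With infinitely many accumulation points, arcs no longer suffice. A \emph{ladder} is a family of disjoint chords crossing a fixed arc. Cutting the arc along these chords produces a \emph{ladder module}, which is a sum of arcs if the ladder is finite. Three combinatorial conditions (Definition~\ref{D:Mladder}) single out the \emph{$\cM$-ladders}.

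\begin{theorem}[Theorem~\ref{T:ladders} and Corollary~\ref{C:arcs}]
Let $\cZ$ have any number of accumulation points and let $\cM$ be a good metric on $\cC(\cZ)$. The objects of $\fS_\cM$ are the finite direct sums $F$ of modules of $\cM^\natural$-ladders with $o(F)=0$; the last condition is automatic if $\cM$ is additive. Some completion of $\cC(\cZ)$ fails to be Hom-finite if and only if there are an increasing and a decreasing sequence of accumulation points with distinct limits.
\end{theorem}

The proof uses no t-structures. Every morphism from a fixed ball to a late entry of a compactly supported Cauchy sequence factors through a much smaller ball. This passes to indecomposable summands and determines how the balls cross them, so the colimit can be read off from a single entry.

Several ingredients have precedents. The modules attached to single arcs are the colimits of double fans from \cite{CG24}. Our blocks are close to the cliques of Ptolemy diagrams \cite{HJR11,GHJ19}, finite ladders resemble the zig-zag paths that compute indices in \cite{JY20}, and the groups behind $o$ are modelled on Thomason's treatment of dense subcategories \cite{Tho97}.

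\section{Conventions}

Subcategories are full and replete, and $\bK$ is a field. We write $\add S$ for the summands of finite direct sums of objects of $S$. As in \cite{Nee20}, the subcategory $\mathcal A*\mathcal B$ consists of the objects $T$ in a triangle $A\to T\to B\to\Sigma A$ with $A\in\mathcal A$ and $B\in\mathcal B$. In contrast to \cite{CG24}, no summands are added.

Throughout, $\cT$ is an essentially small triangulated category. We identify it with its Yoneda image in the category $\Mod\cT$ of contravariant additive functors to abelian groups, on which $\Sigma F=F\circ\Sigma^{-1}$.

\section{Preliminaries}

\begin{definition}
A \emph{good metric} on $\cT$ is a family $\cM=\{B_t\}_{t\geq0}$ of subcategories with $B_0=\cT$ such that, for all $t$,
\[
 0\in B_t,\qquad B_t*B_t\subseteq B_t,\qquad \Sigma^{-1}B_{t+1}\cup B_{t+1}\cup\Sigma B_{t+1}\subseteq B_t .
\]
It is \emph{additive} if $B_t=\add B_t$ for all $t$. A sequence $\mathbf E=(E_1\to E_2\to\cdots)$ is \emph{Cauchy} if, for every $t$, the cone of $E_n\to E_m$ lies in $B_t$ for all $m>n\gg0$. We write $\mocolim\mathbf E$ for its colimit in $\Mod\cT$, and $\fL_\cM$ for the category of colimits of Cauchy sequences. An object of $\fL_\cM$ is \emph{compactly supported} if it vanishes on some $B_t$. These objects form the \emph{completion} $\fS_\cM$.
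\end{definition}

By the octahedral axiom, morphisms with cone in $B_t$ are closed under composition. So the Cauchy condition need only be checked for $m=n+1$.

\begin{theorem}[{\cite[Theorem~15]{Nee20}}]
The category $\fS_\cM$ is triangulated with suspension $\Sigma$. Its distinguished triangles are the diagrams in $\fS_\cM$ isomorphic to colimits of Cauchy sequences of distinguished triangles of $\cT$.
\end{theorem}

For $B\subseteq\cT$, call $G\in\Mod\cT$ \emph{$B$-local} if it is cohomological and vanishes on $B\cup\Sigma^{-1}B$. Every object of $\fS_\cM$ is $B_t$-local for $t\gg0$. The next lemma is a form of \cite[Lemma~2.8]{Nee18}.

\begin{lemma}\label{L:local}
Let $F$ be the colimit in $\Mod\cT$ of a directed system in $\cT$ with first term $E$, whose transition maps have cones in $B$. Then $\Hom(F,G)\cong G(E)$ for every $B$-local $G$. If two such systems start at $E$ and both colimits are $B$-local, then the colimits are isomorphic, compatibly with the maps from $E$.
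\end{lemma}

\begin{proof}
The functor $G$ inverts all transition maps, which gives the first claim. The two colimits then corepresent the same functor on $B$-local objects.
\end{proof}

\begin{definition}
Let $s>t$. An object $E\in\cT$ is \emph{$(t,s)$-stable} if every morphism from an object of $B_t$ to $\Sigma E$ factors through an object of $B_s$.
\end{definition}

\begin{lemma}\label{L:stable}
Let $\mathbf E$ be a Cauchy sequence whose colimit is $B_t$-local, and let $s>t$. For $n\gg0$, every summand of $E_n$ is $(t,s)$-stable.
\end{lemma}

\begin{proof}
Take $n$ such that the cone of $E_n\to E_m$ lies in $B_s$ for all $m>n$. For $X\in B_t$, any morphism $\Sigma^{-1}X\to E_n$ becomes zero in some $E_m$. Its suspension therefore factors through the cone of $E_n\to E_m$. Stability clearly passes to summands.
\end{proof}

\section{Metric completions and direct summands}

Fix a good metric $\cM$ on $\cT$. Put $B_t^\natural=\add B_t$ and $\cM^\natural=\{B_t^\natural\}_{t\geq0}$. Let $\Gamma_t$ be the abelian group generated by the isomorphism classes $[X]$ of objects of $B_t^\natural$, with relations $[X\oplus Y]=[X]+[Y]$, and $[X]=0$ for $X\in B_t$.

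\begin{lemma}\label{L:Gamma}
The family $\cM^\natural$ is an additive good metric. For $t\geq1$ the following hold.
\begin{enumerate}
\item Every element of $\Gamma_t$ has the form $[X]$.
\item For a triangle $X\to Y\to Z\to\Sigma X$ with $X,Y,Z\in B_t^\natural$ we have $[Y]=[X]+[Z]$.
\item If $[X]=0$ in $\Gamma_t$, then $X\in B_{t-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a triangle $X\to Y\to Z\to\Sigma X$ with $X\oplus X'$ and $Z\oplus Z'$ in $B_t$, adding trivial triangles shows that $Y\oplus X'\oplus Z'\in B_t$. So $B_t^\natural$ is extension closed. As $[X']=-[X]$ and $[Z']=-[Z]$, we also obtain (i) and (ii).

If $[X]=0$, then $X\oplus A\oplus Y\cong A'\oplus Y$ with $A,A'\in B_t$ and $Y\in B_t^\natural$. Enlarging $Y$, we may assume $Y\in B_t$. Then $X$ is the cone of a morphism in $B_t$, so $X\in B_t*\Sigma B_t\subseteq B_{t-1}$.
\end{proof}

The inclusions of balls give maps $\Gamma_{t+1}\to\Gamma_t$. Let $\Omega=\lim^1\Gamma_t$ be the quotient of $\prod_{t\geq1}\Gamma_t$ by the elements $(g_t-g_{t+1})_t$ with $g_t\in\Gamma_t$. Finitely supported elements vanish in $\Omega$.

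Call a sequence $\mathbf E$ \emph{fast} if the cone $C_t$ of $E_t\to E_{t+1}$ lies in $B_t^\natural$ for all $t$. Every $F\in\fL_{\cM^\natural}$ is the colimit of a fast sequence. We let $o(F)\in\Omega$ be the class of $([C_t])_t$.

\begin{theorem}\label{T:obstruction}
The class $o(F)$ depends only on $F$. It is additive on direct sums, satisfies $o(\Sigma F)=-o(F)$, and vanishes if and only if $F\in\fL_\cM$. Consequently
\[
 \fS_\cM=\{F\in\fS_{\cM^\natural}\mid o(F)=0\},
\]
and this is a triangulated subcategory of $\fS_{\cM^\natural}$ containing $F\oplus\Sigma F$ for every $F\in\fS_{\cM^\natural}$.
\end{theorem}

\begin{proof}
Let $(\varphi_t\colon E_t\to E'_t)_t$ be a morphism of fast sequences, with cones $M_t$. Suppose first that $M_t\in B_t^\natural$ for all $t$. Computing the cone of $E_t\to E'_{t+1}$ in two ways gives $[C_t]-[C'_t]=[M_t]-[M_{t+1}]$, so both sequences define the same class. In particular the class does not change on passing to a subsequence.

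Now let $\mathbf E$ and $\mathbf E'$ be fast with isomorphic colimits. After passing to a subsequence of $\mathbf E'$, the isomorphism is induced by a morphism $(\varphi_t)_t$. By the $3\times3$ lemma \cite[Lemma~2.6]{May01}, the cones $M_t$ form an $\cM^\natural$-Cauchy sequence. Its colimit is zero by the long exact sequence. So for each $n$ some map $M_n\to M_m$ is zero, and has cone $M_m\oplus\Sigma M_n$. Hence, for each $t$, we have $M_n\in B_t^\natural$ for $n\gg0$. Passing to subsequences reduces us to the first case.

Additivity is clear. The formula for $\Sigma F$ holds because $[\Sigma X]=-[X]$ in $\Gamma_t$ for $X\in B_{t+1}^\natural$. If $F\in\fL_\cM$, we can arrange that $C_t\in B_t$, so $o(F)=0$. Conversely, let $[C_t]=[N_t]-[N_{t+1}]$ with $N_t\in B_t^\natural$. Consider the sequence with entries $E_t\oplus N_t$, where the maps $N_t\to N_{t+1}$ are zero. It has colimit $F$, and its cones $C_t\oplus N_{t+1}\oplus\Sigma N_t$ have class zero in $\Gamma_{t-1}$. They lie in $B_{t-2}$ by Lemma~\ref{L:Gamma}(iii), so $F\in\fL_\cM$.

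Finally, compact support means the same for $\cM$ and $\cM^\natural$. The inclusion of completions is exact because every $\cM$-Cauchy sequence of triangles is $\cM^\natural$-Cauchy.
\end{proof}

\section{Discrete cluster categories of type \texorpdfstring{$A$}{A}}

Let $\cZ\subseteq S^1$ be an infinite discrete subset such that every accumulation point is a limit of points of $\cZ$ from both sides. We do not bound the number of accumulation points. The elements of $\cZ$ are the \emph{marked} points; there are countably many, and they are isolated in the closure $\oZ$. Inequalities, intervals and suprema refer to the anticlockwise order. A marked point $z$ has a predecessor $z^-$, a successor $z^+$, and iterated successors $z^{(k)}$ for $k\in\mathbb Z$.

A \emph{chord} is a two-element subset of $\oZ$. Two chords \emph{cross} if their four endpoints are distinct and alternate. An \emph{arc of $\oZ$} is a chord not of the form $\{z,z^+\}$. Without qualification, an \emph{arc} has marked endpoints. We set $\{z,z^+\}=0$.

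The category $\cC=\cC(\cZ)$ is $\bK$-linear, Hom-finite, Krull--Schmidt and triangulated, and its indecomposable objects are the arcs. We use the following facts, for which see \cite{IT15}, \cite[Section~2]{GHJ19} and \cite[Section~5]{CG24}. Let $X=\{x_0,x_1\}$ and $Y$ be arcs.
\begin{enumerate}[label=\textbf{C\arabic*}]
\item\label{C1} We have $\Sigma X=\{x_0^-,x_1^-\}$. The space $\Hom(X,Y)$ is one-dimensional if $\Sigma X$ crosses $Y$, and zero otherwise. The first case occurs precisely when $Y=\{y_0,y_1\}$ with $x_0\leq y_0<x_1^-$ and $x_1\leq y_1<x_0^-$.
\item\label{C2} In this case a non-zero map $X\to Y$ factors through an arc $S$ if and only if $S=\{s_0,s_1\}$ with $x_0\leq s_0\leq y_0$ and $x_1\leq s_1\leq y_1$.
\item\label{C3} The cone of such a map is $\{x_0^-,y_0\}\oplus\{x_1^-,y_1\}$.
\end{enumerate}
For marked points $p<r<q<l$, rotating a triangle from \ref{C3} gives
\begin{equation}\label{E:ptolemy}
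 \{p,q\}\to\{p,l\}\oplus\{r,q\}\to\{r,l\}\to\Sigma\{p,q\}.
\end{equation}
No non-zero summand of the second term is a summand of the third. So the first map has non-zero components in the non-zero summands, and by rescaling, every such map has cone $\{r,l\}$. The triangle also gives the \emph{Ptolemy property}: a subcategory closed under extensions and summands that contains two crossing arcs contains all arcs between their endpoints.

Put $S_z=\{z,z^{(2)}\}$. By \ref{C1}, $\dim\Hom(S_z,X)$ is the number of indecomposable summands of $X\in\cC$ ending at $z$. For $P\subseteq\cZ$, let $\cx(P)$ be the additive closure of the arcs with endpoints in $P$. It is the common kernel of the $\Hom(S_z,-)$ with $z\notin P$, and hence is extension closed.

\subsection{Blocks}\label{SS:blocks}

Fix an additive good metric $\cM$ on $\cC$. Two chords \emph{meet} if they cross or share an endpoint. For $t\geq1$, meeting generates an equivalence relation on the arcs in $B_t$. A \emph{$t$-block} is the set of endpoints of the arcs in one equivalence class. For $\beta\subseteq\cZ$ write $\beta^\pm=\{z^\pm\mid z\in\beta\}$.

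\begin{lemma}\label{L:blocks}
\leavevmode
\begin{enumerate}
\item Distinct $t$-blocks are disjoint, and no chord of one crosses a chord of the other.
\item If $\beta$ is a $(t+1)$-block, then $\beta^-\cup\beta\cup\beta^+$ lies in a $t$-block.
\item If $\beta$ is a $t$-block, then $\cx(\beta^-\cup\beta\cup\beta^+)\subseteq B_{t-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Disjointness is clear. Let $u<v<u'<v'$ with $u,u'\in\beta$ and $v,v'\in\gamma$. A chain of meeting arcs from $u$ to $u'$ contains an arc $X$ that meets $\{v,v'\}$. A chain from $v$ to $v'$ then contains an arc that meets $X$. So $\beta=\gamma$.

(ii) An arc $X\in B_{t+1}$ crosses $\Sigma^{\pm1}X\in B_t$.

(iii) Call $P\subseteq\cZ$ \emph{complete} if $\cx(P)\subseteq B_{t-1}$. Suppose that $P$ and $Q$ are complete and that $\{x,x'\}\subseteq P$ crosses $\{y,y'\}\subseteq Q$. We claim that $P\cup Q$ is complete. For $u\in P\setminus\{y,y'\}$, one of $\{u,x\}$ and $\{u,x'\}$ crosses $\{y,y'\}$. So $P\cup\{y,y'\}$ is complete by the Ptolemy property. The same argument, applied to $Q$ and to this crossing arc through $u$, shows that $Q\cup\{u\}$ is complete. The claim follows.

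For an arc $X\in B_t$, let $N(X)$ consist of its endpoints and their neighbours. It is complete by the claim, as $X$ crosses $\Sigma^{\pm1}X$. If $X$ meets $X'$, then an arc in $N(X)$ crosses $X'$: either $X$ itself, or $\{u^-,u^+\}$ for a common endpoint $u$. By induction, the union of the sets $N(X)$ along any chain is complete.
\end{proof}

A block \emph{approaches} an accumulation point $a$ if it meets $(u,a)$ for all $u\neq a$. By Lemma~\ref{L:blocks}(i), at most one $t$-block does so. We denote it by $\beta_t(a)$; note that $\beta_{t+1}(a)\subseteq\beta_t(a)$.

\begin{definition}
A point of $\oZ$ is \emph{accessible} if it is marked or is approached by a $t$-block for every $t$.
\end{definition}

By Lemma~\ref{L:blocks}(iii), this agrees with the definition in the introduction.

\subsection{Ladders}

This subsection does not involve the metric. Fix an arc $E=\{p,q\}$. Let $H(E)$ be the set of pairs $(u,v)$ in $\oZ$ with $p\leq u<q^-$ and $q\leq v<p^-$, ordered componentwise. Its marked elements are the arcs $Y$ with $\Hom(E,Y)\neq0$. Choose a non-zero map $E\to Y$ for each. By \ref{C2}, for marked $Y\leq Y'$ there is a unique map $Y\to Y'$ compatible with these choices, which we call \emph{canonical}.

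For any $(a,b)\in H(E)$, define the module $\{a,b\}$ as the colimit of the marked $Y\leq(a,b)$. Canonical maps extend to these modules. Every arc of $\oZ$ arises in this way, and its module is the colimit of a double fan in the sense of \cite[Definition~5.17]{CG24}; up to isomorphism it does not depend on $E$. By \ref{C1} and \ref{C2}, for every arc $X$,
\begin{equation}\label{E:value}
 \{a,b\}(X)\cong\begin{cases}\bK&\text{if $\Sigma X$ crosses $\{a,b\}$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Moreover, if the canonical map $E\to\{a,b\}$ factors through an arc $E'$, then $E\leq E'\leq(a,b)$ by \ref{C2}.

\begin{definition}
A \emph{ladder} on $E$ is a set $\Lambda$ of pairs $\lambda=(r_\lambda,l_\lambda)$ in $\oZ$, called \emph{rungs}, with $p<r_\lambda<q<l_\lambda$, which is totally ordered by
\[
 \lambda\prec\mu\iff r_\lambda<r_\mu\text{ in }(p,q)\text{ and }l_\mu<l_\lambda\text{ in }(q,p).
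\]
A \emph{cut} $c$ divides $\Lambda$ into a lower and an upper part, either of which may be empty. Its \emph{piece} is $Y_c=\{r_c,l_c\}$, where
\[
 r_c=\sup\big(\{p\}\cup\{r_\lambda\mid\lambda\text{ lower}\}\big),\qquad
 l_c=\sup\big(\{q\}\cup\{l_\lambda\mid\lambda\text{ upper}\}\big).
\]
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,0) circle (1.7);
\draw[dotted] (270:1.7)--(90:1.7);
\draw[dashed] (335:1.7)--(205:1.7);
\draw[dashed] (25:1.7)--(155:1.7);
\draw[very thick] (270:1.7)--(205:1.7);
\draw[very thick] (335:1.7)--(155:1.7);
\draw[very thick] (25:1.7)--(90:1.7);
\node at (270:1.95) {$p$};\node at (90:1.95) {$q$};
\node at (335:2) {$r_\lambda$};\node at (25:2) {$r_\mu$};
\node at (205:2) {$l_\lambda$};\node at (155:2) {$l_\mu$};
\end{tikzpicture}
\caption{A ladder with two rungs $\lambda\prec\mu$ (dashed) and its three pieces (bold).}
\end{figure}

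Every piece lies in $H(E)$, except that the two outermost pieces may be $\{p,p^-\}=0$ and $\{q^-,q\}=0$. For a finite ladder put $E_\Lambda=\bigoplus_cY_c$. If $\Lambda'\subseteq\Lambda''$ are finite, each cut $c$ of $\Lambda''$ restricts to a cut $c'$ of $\Lambda'$. The canonical maps $Y_{c'}\to Y_c$ define a map $E_{\Lambda'}\to E_{\Lambda''}$. For an arbitrary ladder, the \emph{ladder module} is
\[
 E_\Lambda=\colim_{\Lambda'\subseteq\Lambda\text{ finite}}E_{\Lambda'} .
\]

\begin{lemma}\label{L:pieces}
There are epimorphisms $E_\Lambda\to Y_c$, compatible with the maps from $E$, such that $E_\Lambda\to\prod_cY_c$ is injective. In particular, $E_\Lambda$ vanishes on an arc $X$ if and only if $\Sigma X$ crosses no piece.
\end{lemma}

\begin{proof}
The piece $Y_c$ is the colimit of the pieces of the restrictions of $c$ to finite subladders, so the projections induce an epimorphism $E_\Lambda\to Y_c$. Let $\xi\in E_{\Lambda'}(X)$ be non-zero in the colimit. For each finite $\Lambda''\supseteq\Lambda'$, consider the cuts of $\Lambda''$ at which the image of $\xi$ has a non-zero component. These form an inverse system of non-empty finite sets. An element of its limit is a cut $c$ of $\Lambda$ such that $\xi$ is non-zero in $Y_c(X)$. The last claim follows from \eqref{E:value}.
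\end{proof}

We next approximate $E_\Lambda$ by objects of $\cC$. A \emph{collar} of $\Lambda$ assigns to each endpoint $x$ of a rung a set $U_x$ of marked points, in the same one of the intervals $(p,q)$, $(q,p)$ as $x$ and with supremum $x$. We require that, for $u\in U_x$, the interval $[u,x]$ contains no other endpoint of a rung.

An \emph{approximation} $\sigma$ consists of finitely many rungs and a point $u_x\in U_x$ for each of their endpoints $x$. The chosen points form a finite ladder with marked endpoints, whose module we denote by $E_\sigma\in\cC$. Approximations are directed by adding rungs and advancing points, and the empty one gives $E$. Taking first the colimit over the points and then over the rungs, we get $E_\Lambda=\colim_\sigma E_\sigma$. Each transition map is a composite of steps of two kinds, whose cones are given by \ref{C3} and \eqref{E:ptolemy}:
\begin{equation}\label{E:steps}
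\begin{aligned}
 &\text{advancing $u_x$ to $u'_x$ has cone }\{u_x^-,u'_x\},\\
 &\text{inserting a rung $(r,l)$ has cone }\{u_r,u_l\}.
\end{aligned}
\end{equation}
The first formula also holds when the affected piece becomes zero.

\subsection{The ladder of an arc}

Let $\cM$ again be an additive good metric. A block \emph{crosses} a chord $\{x,y\}$ if it meets both $(x,y)$ and $(y,x)$. For a $t$-block $\beta$ crossing $E=\{p,q\}$, put
\[
 R_\beta=\beta\cap(p,q),\quad L_\beta=\beta\cap(q,p),\quad r_\beta=\sup R_\beta,\quad l_\beta=\sup L_\beta .
\]
By Lemma~\ref{L:blocks}(i), any two such blocks can be named $\beta\prec\gamma$ so that all of $R_\beta$ precedes $R_\gamma$ and all of $L_\gamma$ precedes $L_\beta$. As marked points are isolated, the pairs $(r_\beta,l_\beta)$ form a ladder $\Lambda_t(E)$ with collar given by the sets $R_\beta$ and $L_\beta$. For the same reason, for every cut $c$,
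\begin{equation}\label{E:strict}
 R_\beta\subseteq(r_c,q)\text{ if $\beta$ is upper},\qquad L_\beta\subseteq(l_c,p)\text{ if $\beta$ is lower}.
\end{equation}
For this collar, all cones in \eqref{E:steps} lie in $B_{t-1}$ by Lemma~\ref{L:blocks}(iii).

\begin{lemma}\label{L:uncrossed}
No $t$-block crosses a piece of $\Lambda_t(E)$. Hence the module of $\Lambda_t(E)$ and all its pieces are $B_{t+1}$-local.
\end{lemma}

\begin{proof}
Suppose that a $t$-block $\gamma$ contains $u$ and $v$ with $r_c<u<l_c<v$. We claim that $\gamma$ meets $(r_c,q)$. If $u\notin(r_c,q)$, then $u\in[q,l_c)$, so some upper block $\beta$ has a point $v_0\in L_\beta$ with $u<v_0\leq l_c$. Pick $u_0\in R_\beta\subseteq(r_c,q)$. Then $\{u_0,v_0\}$ crosses $\{u,v\}$, so $\beta=\gamma$, and the claim follows. Symmetrically, $\gamma$ meets $(l_c,p)$. Thus $\gamma$ crosses $E$, with $r_\gamma>r_c$ and $l_\gamma>l_c$. So it is neither lower nor upper, which is absurd.

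By \eqref{E:value} and Lemma~\ref{L:pieces}, the modules in question vanish on $\Sigma^{-1}B_t\supseteq B_{t+1}\cup\Sigma^{-1}B_{t+1}$.
\end{proof}

\begin{lemma}\label{L:stable-ladder}
Let $E$ be $(t,s)$-stable with $s\geq t+2$. Then $\Lambda_{t+1}(E)=\Lambda_s(E)$, and every marked endpoint of a rung of this ladder is $q^-$ or $p^-$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a $(t+1)$-block crossing $E$, and take $u\in R_\gamma$ and $v\in L_\gamma$. The arc $\{u,v\}$ lies in $B_t$ and has a non-zero map to $\Sigma E=\{q^-,p^-\}$. By stability and \ref{C2},
\begin{equation}\label{E:dominate}
 \text{there is an arc }\{u',v'\}\in B_s\text{ with }u\leq u'<q\text{ and }v\leq v'<p .
\end{equation}
This arc meets $\{u,v\}$, so its $s$-block lies in $\gamma$. Suppose that $\gamma$ contained two $s$-blocks $\beta\prec\beta'$ crossing $E$. Applying \eqref{E:dominate} with $u\in R_{\beta'}$ and $v\in L_\beta$ would give an $s$-block $\beta''$ with $\beta'\preceq\beta''\preceq\beta$, which is impossible. So $\gamma$ contains exactly one $s$-block $\beta$ crossing $E$, and \eqref{E:dominate} gives $r_\beta=r_\gamma$ and $l_\beta=l_\gamma$. As every $s$-block lies in a $(t+1)$-block, the two ladders agree.

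If $r_\beta$ is marked, then $r_\beta\in\beta$, so $r_\beta^+\in\gamma$ by Lemma~\ref{L:blocks}(ii). Since $r_\gamma=r_\beta$, this forces $r_\beta^+=q$. The case of $l_\beta$ is symmetric.
\end{proof}

\section{Additive metric completions of discrete cluster categories}

In this section $\cM$ is an additive good metric on $\cC$, and $\cZ$ has any number of accumulation points.

\begin{definition}\label{D:Mladder}
A rung is \emph{$s$-small} if its endpoints are accumulation points approached by the same $s$-block. A ladder is an \emph{$\cM$-ladder} if the following hold.
\begin{enumerate}[label=\textbf{L\arabic*}]
\item\label{L1} Every endpoint of a rung is accessible.
\item\label{L2} For every $s$, all but finitely many rungs are $s$-small.
\item\label{L3} For some $t$, no arc in $B_t$ crosses a piece.
\end{enumerate}
\end{definition}

\begin{theorem}\label{T:ladders}
The objects of $\fS_\cM$ are, up to isomorphism, exactly the finite direct sums of modules of $\cM$-ladders.
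\end{theorem}

Propositions~\ref{P:in} and~\ref{P:out} prove the two inclusions.

\subsection{Ladder modules lie in the completion}

\begin{proposition}\label{P:in}
If $\Lambda$ is an $\cM$-ladder on $E=\{p,q\}$, then $E_\Lambda\in\fS_\cM$.
\end{proposition}

\begin{proof}
Take $t$ as in \ref{L3}. By Lemma~\ref{L:pieces}, $E_\Lambda$ vanishes on $B_{t+1}$. It remains to find a Cauchy sequence with colimit $E_\Lambda$.

We first construct a collar. For a marked endpoint $x$, put $U_x=\{x\}$. Let $x$ be an accumulation endpoint, say in $(p,q)$, and pick $u_0\in\beta_{t+1}(x)\cap(p,x)$. No rung $\nu$ has $r_\nu\in(u_0,x)$. Otherwise, for $u'\in\beta_{t+1}(x)\cap(r_\nu,x)$, the arc $\{u_0,u'\}\in B_t$ would cross the piece of the cut just above $\nu$. So we may put $U_x=\cZ\cap(u_0,x)$. The sets $U_x$ are disjoint, and hence $\Lambda$ is countable.

By \ref{L1} and \ref{L2} there is a cofinal chain of approximations $\sigma_1\leq\sigma_2\leq\cdots$ such that $\sigma_s$ contains every rung that is not $s$-small, and uses a point of $\beta_s(x)$ for each of its accumulation endpoints $x$. In passing from $\sigma_s$ to $\sigma_{s+1}$, points advance inside $s$-blocks and only $s$-small rungs are inserted. By \eqref{E:steps} and Lemma~\ref{L:blocks}(iii), the cone of $E_{\sigma_s}\to E_{\sigma_{s+1}}$ lies in $B_{s-1}$.
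\end{proof}

\begin{remark}
This also computes morphisms. For $G\in\fS_\cM$, Lemma~\ref{L:local} gives $\Hom(E_\Lambda,G)\cong G(E_{\sigma_s})$ for $s\gg0$. The right-hand side is a finite sum of values of $G$ on arcs.
\end{remark}

\subsection{Objects of the completion are sums of ladder modules}

\begin{proposition}\label{P:out}
Every $F\in\fS_\cM$ is a finite direct sum of modules of $\cM$-ladders.
\end{proposition}

\begin{proof}
Let $F=\mocolim\mathbf E$ with $\mathbf E$ Cauchy, and choose $t\geq1$ such that $F$ is $B_t$-local. Choose $n$ such that the cones of all $E_n\to E_m$ lie in $B_{t+3}$ and all summands of $E_n$ are $(t,t+3)$-stable (Lemma~\ref{L:stable}). Decompose $E_n=\bigoplus_jE^j$ into arcs. By Lemma~\ref{L:stable-ladder} we may put
\[
 \Lambda^j=\Lambda_{t+1}(E^j)=\Lambda_{t+3}(E^j).
\]
The first description and Lemma~\ref{L:uncrossed} show that $\Lambda^j$ satisfies \ref{L3} and that its module is $B_{t+2}$-local. The second shows that this module is the colimit of a system starting at $E^j$ with cones in $B_{t+2}$. Lemma~\ref{L:local} now gives
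\begin{equation}\label{E:decomposition}
 F\cong\bigoplus_j(E^j)_{\Lambda^j},
\end{equation}
compatibly with the maps from $E_n$.

It remains to verify \ref{L1} and \ref{L2}. Write $E=\{p,q\}$ for one of the $E^j$, and index the rungs of its ladder by the $(t+1)$-blocks $\gamma$ crossing $E$. Fix $s\geq t+2$, and choose $m\geq n$ such that all summands of $E_m$ are $(t,s)$-stable. Fix a decomposition of $E_m$ into arcs. For each non-zero piece $Y_c$, the canonical map $E\to Y_c$ factors through $F$ by \eqref{E:decomposition} and Lemma~\ref{L:pieces}. It therefore factors through $E_m$, and hence through one of the finitely many summands $E'=\{p',q'\}$. Thus
\begin{equation}\label{E:sandwich}
 p\leq p'\leq r_c\quad\text{and}\quad q\leq q'\leq l_c .
\end{equation}

Suppose that $r_\gamma$ is an accumulation point. Let $c$ be the cut just above $\gamma$, so that $r_c=r_\gamma$ and $Y_c\neq0$, and let $E'$ satisfy \eqref{E:sandwich}. Since $p'$ is marked, $p'<r_\gamma$, and so $\gamma$ meets $(p',r_\gamma)$. By \eqref{E:strict}, $\gamma$ meets $(l_c,p)\subseteq(q',p')$. By Lemma~\ref{L:uncrossed} it then avoids $(r_\gamma,l_c)\supseteq(r_\gamma,q')$. So $\gamma$ crosses $E'$, and its rung in $\Lambda_{t+1}(E')$ has first entry $r_\gamma$. As $\Lambda_{t+1}(E')=\Lambda_s(E')$, some $s$-block approaches $r_\gamma$. The symmetric argument applies to $l_\gamma$ and the cut just below $\gamma$. Since $s$ was arbitrary, \ref{L1} holds.

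For fixed $E'$, the cuts satisfying \eqref{E:sandwich} form an interval, because $r_c$ increases and $l_c$ decreases with $c$. Finitely many such intervals cover all cuts, except possibly the two outermost. Hence, for all but finitely many $\gamma$, a single $E'$ satisfies \eqref{E:sandwich} for both cuts adjacent to $\gamma$. By Lemma~\ref{L:stable-ladder}, at most two rungs have a marked endpoint. For each remaining $\gamma$, the previous paragraph shows that $(r_\gamma,l_\gamma)$ is a rung of $\Lambda_s(E')$, and so is $s$-small. This proves \ref{L2}.
\end{proof}

\subsection{When arcs suffice}\label{SS:fans}

For each accessible accumulation point $a$, choose points $u_t(a)\in\beta_{t+1}(a)$ strictly increasing to $a$. For marked $a$, put $u_t(a)=a$. In both cases
\[
 C_t(a)=\{u_t(a)^-,u_{t+1}(a)\}\in B_t .
\]
If $Y=\{a,b\}$ is an arc of $\oZ$ with accessible endpoints, it is the colimit of the \emph{fan} $Y_t=\{u_t(a),u_t(b)\}$, defined for $t\gg0$. By \ref{C3}, the cone of $Y_t\to Y_{t+1}$ is $C_t(a)\oplus C_t(b)$. So $Y\in\fL_\cM$.

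\begin{corollary}\label{C:arcs}
Suppose that there is no pair consisting of a strictly increasing and a strictly decreasing sequence of accumulation points with distinct limits. Then $\fS_\cM$ is Hom-finite and Krull--Schmidt. Its indecomposable objects are the arcs of $\oZ$ that have accessible endpoints and, for some $t$, cross no arc in $B_t$.

If there is such a pair, then the completion of $\cC$ at some constant additive metric is neither Hom-finite nor Krull--Schmidt.
\end{corollary}

\begin{proof}
By \ref{L2}, an infinite $\cM$-ladder contains a strictly monotone sequence of rungs whose endpoints are accumulation points. The endpoints in $(p,q)$ and those in $(q,p)$ move in opposite directions and have distinct limits. So under the first hypothesis all $\cM$-ladders are finite, and their modules are sums of arcs of the stated kind. Conversely, these arcs lie in $\fS_\cM$ by the discussion of fans and \eqref{E:value}. The morphisms between two of them form a sequential limit of spaces of dimension at most one, and hence a space of dimension at most one. The first part follows.

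For the second part, choose an arc $E=\{p,q\}$ separating the two limits. We may assume that there are accumulation points $r_0<r_1<\cdots$ in $(p,q)$ and $l_1>l_2>\cdots$ in $(q,p)$. For $n\geq1$ put
\[
 \gamma_n=\cZ\cap\big((r_{n-1},r_n)\cup(l_{n+1},l_n)\big).
\]
The subcategories $\cx(\gamma_n)$ are thick, and there are no morphisms between different ones. So $B=\add\bigcup_n\cx(\gamma_n)$ is thick. For the constant metric $B$, the $t$-blocks are the $\gamma_n$. Hence $\Lambda=\Lambda_t(E)=\{(r_n,l_n)\mid n\geq1\}$ satisfies \ref{L1} and \ref{L2}, and it satisfies \ref{L3} by Lemma~\ref{L:uncrossed}.

By construction, $E_\Lambda$ is a direct sum indexed by the cuts of any finite subladder. Each summand is non-zero, as it surjects onto a non-zero piece. So the endomorphism ring of $E_\Lambda$ contains arbitrarily large families of non-zero orthogonal idempotents.
\end{proof}

\section{Finitely many accumulation points}

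From now on the accumulation points are $a_1<\dots<a_N$, with indices modulo $N$. We call $I_i=\cZ\cap(a_{i-1},a_i)$ a \emph{segment} and fix $x_i\in I_i$. Let $\cM^0$ be the coaisle metric with balls
\[
 B_t^0=\add\bigcup_i\cx\big(\cZ\cap[x_i^{(t)},a_i)\big)\qquad(t\geq1),
\]
and put $\oC=\fS_{\cM^0}$. The indecomposable objects of $\oC$ are all arcs of $\oZ$, by \cite[Theorem~6.22]{CG24} or Corollary~\ref{C:arcs}.

We need two known results. First, $\oC$ is triangle equivalent to the Paquette--Y{\i}ld{\i}r{\i}m category by an equivalence that matches arcs; see \cite[Corollary~6.24]{CG24} and \cite[Theorem~5.14]{Mat26}. Second, the thick subcategories of that category were classified by Murphy \cite{Mur23}, building on \cite[Theorem~3.7]{GZ23}. To state the result, let a \emph{non-crossing family} be a set $\cQ$ of disjoint subsets of $\oZ$ such that
\begin{itemize}
\item each member is a union of segments and accumulation points, and has more than one element;
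\item chords in different members do not cross.
\end{itemize}
The thick subcategories of $\oC$ are exactly the subcategories
\[
 \cS_\cQ=\add\{\text{arcs of $\oZ$ with both endpoints in one member of $\cQ$}\}.
\]

Let $e_1,\dots,e_N$ be the standard basis of $\bF_2^N$. For an arc $Y$ of $\oZ$ put $\pi(Y)=\sum_{a_i\in Y}e_i$, and extend $\pi$ additively to the objects of $\oC$.

\begin{theorem}\label{T:classification}
\leavevmode
\begin{enumerate}
\item Let $\cM$ be a good metric on $\cC$. Then $\cS=\fS_{\cM^\natural}$ is a thick subcategory of $\oC$, whose arcs are given by Corollary~\ref{C:arcs}. There is a subspace $W\subseteq\bF_2^N$ containing $\pi({}^\perp\cS)$ such that
\[
 \fS_\cM=\{F\in\cS\mid\pi(F)\in W\},
\]
and the distinguished triangles of $\fS_\cM$ are those of $\oC$ with terms in $\fS_\cM$.
\item For every thick subcategory $\cS\subseteq\oC$ and every subspace $W\supseteq\pi({}^\perp\cS)$, this subcategory is the completion at some good metric. If $W=\bF_2^N$, the metric can be chosen additive.
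\end{enumerate}
\end{theorem}

\subsection{The shape of a completion}

Fix a good metric $\cM$ and put $\cS=\fS_{\cM^\natural}$. Blocks, accessibility and fans refer to $\cM^\natural$. By Corollary~\ref{C:arcs}, we have $\cS\subseteq\oC$, and $\cS$ is closed under summands.

\begin{lemma}\label{L:exact}
The inclusion $\cS\subseteq\oC$ is exact.
\end{lemma}

\begin{proof}
Consider the additive good metric $\cM'=\{B_t^\natural\cap B_t^0\}_t$. Fans are Cauchy for $\cM'$, so $\cS\subseteq\fS_{\cM'}$. Complete a morphism of $\cS$ to a distinguished triangle in $\fS_{\cM'}$. This triangle yields a long exact sequence of modules, so its third term vanishes on some $B_t^\natural$ and therefore lies in $\cS$. An $\cM'$-Cauchy sequence of triangles is Cauchy for both $\cM^\natural$ and $\cM^0$. Hence the triangle is distinguished in both $\cS$ and $\oC$. Every distinguished triangle of $\cS$ is isomorphic to one obtained in this way.
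\end{proof}

Let $A$ be the set of indices $i$ such that $a_i$ is accessible, and regard $\bF_2^A$ as a subspace of $\bF_2^N$. For $i\in A$, let $\omega_i\in\Omega$ be the class of $([C_t(a_i)])_t$. The fan of $\{z,a_i\}$ shows that $o(\{z,a_i\})=\omega_i$ for every marked $z$. Since $\Sigma\{z,a_i\}=\{z^-,a_i\}$, Theorem~\ref{T:obstruction} gives $\omega_i=-\omega_i$. Thus $e_i\mapsto\omega_i$ defines a homomorphism $\omega\colon\bF_2^A\to\Omega$. Using fans again, we obtain
\begin{equation}\label{E:omega}
 o(F)=\omega(\pi(F))\quad\text{for every finite sum $F$ of arcs with accessible endpoints.}
\end{equation}

\begin{lemma}\label{L:perp}
If $Y\in{}^\perp\cS$ is an arc of $\oZ$ with accessible endpoints, then $o(Y)=0$.
\end{lemma}

\begin{proof}
Let $t$ be so large that every accumulation point approached by a $t$-block is accessible. This is possible because $N$ is finite. Let $E=Y_n=\{p,q\}$ be an entry of the fan of $Y$ with $n\geq t+1$.

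Every piece $G$ of $\Lambda_t(E)$ is $B_{t+1}^\natural$-local, so $\Hom(Y,G)\cong G(E)$ by Lemma~\ref{L:local}. This space is non-zero if $G\neq0$. Hence no non-zero piece lies in $\cS$. By Lemma~\ref{L:uncrossed} and Corollary~\ref{C:arcs}, no non-zero piece has accessible endpoints.

On the other hand, $p$, $q$ and all endpoints of rungs are accessible, by the choice of $t$. So no two rungs are adjacent, as the piece between them would be non-zero. An infinite ladder does have adjacent rungs: two of the points $r_\lambda$ lie in the same component of $(p,q)\setminus\{a_1,\dots,a_N\}$, and only finitely many points of $\oZ$ lie between them. Therefore $\Lambda_t(E)$ has at most one rung, and all its pieces vanish. This means that it consists of the rung $(q^-,p^-)$. So $q^-$ and $p^-$ lie in one $t$-block, and $E\in B_{t-1}^\natural$ by Lemma~\ref{L:blocks}(iii).

It follows that $Y$ is the colimit of a fast sequence $\mathbf E$ with $E_t\in B_t^\natural$ for all $t$. Its cones have classes $[E_{t+1}]-[E_t]$, so $o(Y)=0$.
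\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:classification}(i)]
The claims about thickness and triangles follow from Lemma~\ref{L:exact} and Theorem~\ref{T:obstruction}. By \eqref{E:omega}, an object $F\in\cS$ lies in $\fS_\cM$ if and only if $\pi(F)\in\ker\omega$. Put $W=\ker\omega+\pi({}^\perp\cS)$. Since $\pi(\cS)\subseteq\bF_2^A$, it suffices to show that $\pi({}^\perp\cS)\cap\bF_2^A\subseteq\ker\omega$.

The subcategory ${}^\perp\cS$ is thick, say ${}^\perp\cS=\cS_\cQ$. Then $\pi({}^\perp\cS)$ is a direct sum over $Q\in\cQ$. The summand for $Q$ consists of all vectors supported on the accumulation points in $Q$ if $Q$ contains a segment, and of those of even weight otherwise. So $\pi({}^\perp\cS)\cap\bF_2^A$ is spanned by the vectors $\pi(Y)$, where $Y\in{}^\perp\cS$ is an arc with accessible endpoints. These lie in $\ker\omega$ by Lemma~\ref{L:perp} and \eqref{E:omega}.
\end{proof}

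\subsection{Constructing the metrics}\label{SS:construction}

Fix $\cS=\cS_\cQ$. A segment is \emph{active} if it lies in a member of $\cQ$. For $y\in\oZ$ put $y^\circ=x_i$ if $y\in I_i$, and $y^\circ=y$ if $y$ is an accumulation point. Let $Q^\circ=\{y^\circ\mid y\in Q\}$. Two points outside $\bigcup_{Q}Q^\circ$ belong to the same \emph{region} if they lie in the same component of $S^1\setminus Q^\circ$ for every $Q\in\cQ$. Each \emph{half-segment} $(a_{i-1},x_i)$ or $(x_i,a_i)$ lies in a single region, and so does each inactive segment.

For $n\geq t\geq1$, an active segment $I_i$ has two \emph{$n$-th clusters of level $t$}, one for each sign:
\[
 \{x_i^{(\pm k)}\mid|k-2n^2|\leq n-t\}.
\]
Let $P_t$ be the union of all clusters of level $t$ and all inactive segments. The points immediately outside a cluster of level $1$ do not lie in $P_1$. Put $D_0=\cC$, and for $t\geq1$ put
\[
 D_t=\add\{\text{arcs whose endpoints lie in $P_t$ and in the same region}\}.
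\]

\begin{lemma}\label{L:realise-thick}
The family $\cD=\{D_t\}_t$ is an additive good metric for which all points are accessible, and $\fS_\cD=\cS$.
\end{lemma}

\begin{proof}
By \eqref{E:value}, $D_t$ consists of the objects $X\in\cx(P_t)$ with $Y(\Sigma^{-1}X)=0$ for every chord $Y$ of a set $Q^\circ$. So it is extension closed. The neighbours of a point of $P_{t+1}$ lie in $P_t$ and in the same region, so $\cD$ is a good metric. Each $a_i$ is accessible, and we may take $u_t(a_i)=x_i^{(2(t+1)^2)}$. We now apply Corollary~\ref{C:arcs} to an arc $Y=\{y,y'\}$ of $\oZ$.

Suppose that $y,y'\in Q$. For large $t$, the set $P_t$ avoids the finite stretches from $y$ to $y^\circ$ and from $y'$ to $y'^\circ$. An arc in $D_t$ crossing $Y$ would then separate two points of $Q^\circ$. So there is no such arc, and $Y\in\fS_\cD$.

Suppose that no member of $\cQ$ contains both endpoints. For each $t$ we find an arc in $D_t$ crossing $Y$. If an endpoint, say $y$, lies in an inactive segment, take $\{y^-,y^+\}$. Otherwise let $T=Q^\circ$ if $y$ lies in some $Q\in\cQ$, and $T=\{y\}$ if not. Then $y'^\circ\notin T$. Let $w,w'\in T$ be the first and last boundary points of the component of $S^1\setminus T$ containing $y'^\circ$; they coincide if $|T|=1$.

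Choose $u\in P_t$ in the half-segment starting at $w$, and $v\in P_t$ in the half-segment ending at $w'$. Take them so close to the accumulation ends of these half-segments that they avoid the stretches from $y$ to $y^\circ$ and from $y'$ to $y'^\circ$. Then $\{u,v\}$ crosses $Y$. As $\cQ$ is non-crossing, $u$ and $v$ lie in the same region, so $\{u,v\}\in D_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:classification}(ii)]
Put $V=\bF_2^N/W$, and write $\bar e_i$ and $\bar\pi$ for the images of $e_i$ and $\pi$ in $V$.

\emph{Weights.} Suppose that $(x_i,a_i)$ and $(x_j,a_j)$, with $i\neq j$, lie in the same region. Then the entries of the fan of $\{a_i,a_j\}$ eventually lie in every $D_t$. Each object of $\cS$ vanishes on some $D_t$, so $\{a_i,a_j\}\in{}^\perp\cS$ and $\bar e_i=\bar e_j$. In the same way, if $I_i$ is inactive, then $\{x_i,a_i\}\in{}^\perp\cS$ and $\bar e_i=0$. We may therefore give a region the \emph{weight} $\bar e_i$ if it contains $(x_i,a_i)$, and the weight $0$ if it contains no such half-segment. Regions containing an inactive segment have weight $0$.

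For $X\in D_1$, consider the endpoints of its indecomposable summands, with multiplicity, that lie in an $n$-th cluster of level $1$. Let $\nu_n(X)\in V$ be the sum of the weights of their regions. The two endpoints of an arc in $D_1$ have equal weight, and endpoints outside the clusters have weight $0$. Hence
\begin{equation}\label{E:sum}
 \sum_{n\geq1}\nu_n(X)=0 .
\end{equation}
Moreover, $\nu_n$ vanishes on $D_{n+1}$, and $\nu_n(\Sigma^{\pm1}X)=\nu_n(X)$ for $X\in D_2$.

\emph{The metric.} Each $\nu_n$ is additive on triangles $X\to Y\to Z\to\Sigma X$ with $X,Y,Z\in D_1$. Indeed, since $\Sigma^{-1}S_z=S_{z^+}$, there is a long exact sequence
\[
 \cdots\to\Hom(S_{z^-},Z)\to\Hom(S_z,X)\to\Hom(S_z,Y)\to\Hom(S_z,Z)\to\Hom(S_{z^+},X)\to\cdots.
\]
It breaks at both ends of each cluster of level $1$. So $X$, $Y$ and $Z$ together have an even number of endpoints in each such cluster. It follows that $B_0=\cC$ and
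\[
 B_t=\{X\in D_t\mid\nu_n(X)=0\text{ for all }n\}\qquad(t\geq1)
\]
define a good metric $\cM$. As $X\oplus X\in B_t$ for $X\in D_t$, we have $\cM^\natural=\cD$. If $W=\bF_2^N$, then $\cM=\cD$ is additive. In general, the $\nu_n$ induce compatible homomorphisms $\Gamma_t\to V$.

\emph{The completion.} Let $F\in\cS$. Then $o(F)$ is the class of $([C_t])_t$, where $C_t$ is the sum of the arcs $C_t(a_i)$ over all accumulation endpoints $a_i$ of summands of $F$. With the points $u_t(a_i)$ chosen in Lemma~\ref{L:realise-thick},
\[
 \nu_n(C_t)=\begin{cases}\bar\pi(F)&\text{if }n\in\{t+1,t+2\},\\0&\text{otherwise.}\end{cases}
\]
If $\bar\pi(F)=0$, then $C_t\in B_t$ and $o(F)=0$. Conversely, suppose that $[C_t]=g_t-g_{t+1}$ with $g_t\in\Gamma_t$ for all $t\geq1$. Since $\nu_n(g_{n+1})=0$, we get $\nu_n(g_1)=\sum_{t\leq n}\nu_n(C_t)$. This equals $\bar\pi(F)$ for $n=2$, and is zero for all other $n$. Applying \eqref{E:sum} to an object representing $g_1$ gives $\bar\pi(F)=0$. By Theorem~\ref{T:obstruction}, $\fS_\cM=\{F\in\cS\mid\pi(F)\in W\}$.
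\end{proof}

\begin{remark}
Neeman \cite{Nee18} also completes at decreasing families $\cM$ of extension closed subcategories that are not good metrics. One then uses the sequences all of whose shifts are Cauchy, and the functors each of whose shifts vanishes on some ball. Following \cite[Section~5]{Mat24}, pass to the good metric $\cM'$ with balls $\bigcap_{|j|\leq t}\Sigma^jB_t$. Then $\fS_\cM$ consists of the objects of $\fS_{\cM'}$ satisfying this support condition, which defines a thick subcategory of $\oC$. So these completions also have the form $\{F\in\cS\mid\pi(F)\in W\}$. We do not determine which pairs $(\cS,W)$ occur for metrics that are not good.
\end{remark}

\section{Examples}

\subsection{One accumulation point}

Let $N=1$, and identify $\cZ$ with $\mathbb Z$ and the accumulation point with $\infty$. The thick subcategories of $\oC$ are $0$, $\cC$ and $\oC$, and $\pi$ vanishes on the first two. So $\cC$ has exactly four completions at good metrics:
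\[
 0,\qquad\cC,\qquad\oC,\qquad\{F\in\oC\mid F\text{ has an even number of summands ending at }\infty\}.
\]
The last one contains $\{0,\infty\}^{\oplus2}$ but not $\{0,\infty\}$, so it is not idempotent complete.

Subsection~\ref{SS:construction} gives a metric for it. Let $J_{n,t}=[2n^2-n+t,\,2n^2+n-t]$ for $n\geq t$. The ball $B_t$ consists of the finite sums of arcs, each with both endpoints in $\bigcup_nJ_{n,t}$ or both in $-\bigcup_nJ_{n,t}$, that have an even total number of endpoints in every $J_{n,t}$.

\subsection{The condition on the code}

For $\cS=\oC$ we have ${}^\perp\cS=0$ and $\pi$ is surjective. So the subspaces of $\bF_2^N$ give pairwise distinct completions, all dense in $\oC$.

In contrast, let $N=2$ and $\cS=\add\{a_1,a_2\}$. Both segments are inactive, so $\{x_1,a_1\}$ and $\{x_2,a_2\}$ lie in ${}^\perp\cS$. This forces $W=\bF_2^2$. Hence no proper dense subcategory of $\cS$ is a completion at a good metric, although $\pi$ does not vanish on $\cS$.

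\end{document}
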